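\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcounter{punct}[section]
\newcommand{\punct}[1]{\smallskip\refstepcounter{punct}%
{\bf\thesection.\arabic{punct}. #1}}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\HH{\mathbb H}
\def\K{\mathbb K}
\def\cZ{\mathcal Z}
\def\kappa{\varkappa}
\def\le{\leqslant}
\renewcommand{\Re}{\mathop{\mathrm{Re}}\nolimits}

\begin{document}

\begin{center}
{\bf\Large Neretin's beta-integrals over flag spaces

\vspace{7pt}

and a triangular change of variables}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small We give a short evaluation of Neretin's beta-integrals over
unitriangular matrices. One change of variables, the same for real, complex and
quaternionic matrices, turns them into products of Euler integrals. It also
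yields the exact domain of convergence and the projectivity of the
corresponding measures.}

\section{Formulas}

\punct{Beta-integrals.}
Throughout, $\K=\R$, $\C$, $\HH$, and accordingly $\kappa=1$, $2$, $4$.
Let $\cZ_n(\K)$ be the set of upper triangular $n\times n$ matrices
$Z=\{z_{pq}\}$ over $\K$ with unit diagonal. It is a dense chart on the flag
space of $\K^n$, and it carries the Lebesgue measure $dZ=\prod_{p<q}dz_{pq}$.

For a square matrix $A$ over $\K$, let $A_\R$ be the map $x\mapsto Ax$ on
columns, regarded as a real linear operator. We put
$$
\det A:=|{\det}_\R A_\R|^{1/\kappa}.
$$
Over $\HH$ this is the determinant used in \cite{Ner}. Over $\R$ and $\C$ it is
the modulus of the ordinary determinant, so the two agree on positive definite
matrices. In all three cases $\det$ is multiplicative and equals
$\prod|a_{jj}|$ for a triangular matrix.

Let $[X]_{pq}$ stand for the intersection of the first $p$ rows and the first
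$q$ columns of a matrix $X$. Consider the Gram determinants
$$
s_{pq}(Z):=\det\bigl([Z]_{pq}[Z]_{pq}^*\bigr)>0,\qquad 1\le p\le q\le n.
$$
Note that $s_{pp}=1$. Our purpose is a simple proof of the two theorems of
Neretin~\cite{Ner}.

\begin{theorem}
\label{th:1}
Given complex numbers $\lambda_{pq}$, $1\le p<q\le n$, define
$$
\nu_{pq}:=\sum_{k,m:\ p\le k<q\le m\le n}\lambda_{km}\;-\;(q-p-1)\frac\kappa2 .
$$
The integral below is absolutely convergent exactly when $\Re\nu_{pq}>\kappa/2$
for all $p<q$, and in this case
\begin{equation}
\int_{\cZ_n(\K)}\prod_{p<q}s_{pq}(Z)^{-\lambda_{pq}}\,dZ
=\pi^{\kappa n(n-1)/4}\prod_{p<q}
\frac{\Gamma(\nu_{pq}-\kappa/2)}{\Gamma(\nu_{pq})}.
\label{eq:main}
\end{equation}
\end{theorem}

For $n=2$ this is Euler's beta-integral. Indeed, polar coordinates with
$r=|u|^2$ give
\begin{equation}
\int_\K\frac{du}{(1+|u|^2)^{\nu}}
=\frac{\pi^{\kappa/2}}{\Gamma(\kappa/2)}
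\int_0^\infty\frac{r^{\kappa/2-1}\,dr}{(1+r)^{\nu}}
=\pi^{\kappa/2}\,\frac{\Gamma(\nu-\kappa/2)}{\Gamma(\nu)},
\label{eq:euler}
\end{equation}
with absolute convergence if and only if $\Re\nu>\kappa/2$.

To state the second theorem, split off the last column of $Z$:
\begin{equation}
Z=\begin{pmatrix}Y&t\\0&1\end{pmatrix},
\qquad Y\in\cZ_{n-1}(\K),\quad t\in\K^{n-1}.
\label{eq:split}
\end{equation}

\begin{theorem}
\label{th:2}
Let $\lambda_1,\dots,\lambda_{n-1}\in\C$, and suppose that the sums
$\Lambda_p:=\lambda_p+\dots+\lambda_{n-1}$ satisfy
$\Re\Lambda_p>(n-p)\kappa/2$ for all $p$. Then the map $Z\mapsto Y$ sends the
measure\footnote{Its total variation can be infinite. The image is obtained by
integrating the density over the fibres, and these integrals converge
absolutely.}
$\prod_{p=1}^{n-1}s_{pn}(Z)^{-\lambda_p}\,dZ$ to
\begin{equation}
\pi^{\frac{(n-1)\kappa}2}\prod_{p=1}^{n-1}
\frac{\Gamma(\Lambda_p-(n-p)\kappa/2)}{\Gamma(\Lambda_p-(n-p-1)\kappa/2)}
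\cdot\prod_{p=1}^{n-2}s_{p(n-1)}(Y)^{-\lambda_p}\,dY.
\label{eq:image}
\end{equation}
\end{theorem}

{\sc Remark.} We have corrected some misprints in the arXiv text of \cite{Ner}.
In the first theorem it has $\lambda_{mk}$ for $\lambda_{km}$, and it omits
$\kappa$ from the exponent of $\pi$ and from the bound on $\Re\nu_{pq}$. In the
second, the sums under the $\Gamma$-signs end with an undefined $\lambda_n$, and
the denominator has $n-p+1$ for $n-p-1$. Formula (\ref{eq:euler}) shows that the
corrections are needed already for $n=2$. \hfill$\boxtimes$

\punct{Comparison with earlier calculations.}
The only proof of Theorem \ref{th:1} known to us is the original one (the survey
\cite{Ner-survey}, Sect.~6, records the statement). There the entries of $Z$ are
integrated out one at a time. For this, $s_{pn}$ is written as a quadratic
polynomial in $z_{pn}$, its three coefficients are computed, and its
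discriminant is factored by means of the Desnanot--Jacobi identity. That
identity fails over $\HH$, so quaternions require a second calculation with
Schur complements.

We change a whole column at once by the substitution $t=Lw$, where $YY^*=LL^*$
is the Cholesky factorization. It preserves the measure and reduces all the
ratios $s_{pn}/s_{p(n-1)}$ simultaneously to $1+|w_1|^2+\dots+|w_p|^2$. The only
non-triangular determinant to be evaluated is $\det(1+vv^*)$ for a column $v$,
and commutativity of $\K$ is never used.

The ingredients are classical. Splitting off a column and normalizing it by a
linear substitution is Hua's method (\cite{Hua}, Chapter~2; see also \cite{BO},
\S3). Triangular substitutions, which respect all corner minors at once, were
used by Gindikin \cite{Gin} for the gamma-function of a cone.

If $\lambda_{pq}=0$ for $q<n$, then (\ref{eq:main}) is the
Gindikin--Karpelevich formula \cite{GK} for $\mathrm{GL}(n,\K)$. For complex
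semisimple groups, Lu \cite{Lu} obtained the latter formula from coordinates in
which the Iwasawa projection and the Haar measure of the unipotent group are
products of powers of $1+|u_j|^2$ (Theorems 2.5 and 2.7 there; she refers to
related results of Soibelman and Pickrell). Her construction is an induction
along a reduced word in the Weyl group. Our formulas
(\ref{eq:dZ})--(\ref{eq:s}) have the same form, and we do not claim the idea of
such coordinates. Here they are obtained directly, for all the functions
$s_{pq}$ and for all three $\K$. None of the results quoted in this subsection
is used below.

\section{Calculations}

\punct{The main lemma.}
We keep the notation (\ref{eq:split}).

\begin{lemma}
\label{l:main}
For each $Y\in\cZ_{n-1}(\K)$ there is a diffeomorphism $t\mapsto u$ of
$\K^{n-1}$, depending smoothly on $Y$, such that
\begin{align}
s_{pn}(Z)&=s_{p(n-1)}(Y)\prod_{j=1}^p(1+|u_j|^2),\qquad 1\le p\le n-1,
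\label{eq:ratio}\\
dt&=\prod_{j=1}^{n-1}(1+|u_j|^2)^{(n-j-1)\kappa/2}\,du_j.
\label{eq:dt}
\end{align}
\end{lemma}

{\sc Proof.} {\it Step 0.} For any column $v$ over $\K$,
\begin{equation}
\det(1+vv^*)=1+|v|^2.
\label{eq:rank1}
\end{equation}
Indeed, for $v\ne0$ the operator $1+vv^*$ is multiplication by $1+|v|^2$ on the
subspace $v\K$ of real dimension $\kappa$, and is the identity on the
complementary subspace $\{x:v^*x=0\}$.

\smallskip

{\it Step 1.} Apply the Gram--Schmidt process to the rows of $Y$, with inner
product $xy^*$ and scalars acting on the left. It gives $Y=LU$, where $UU^*=1$
and $L$ is lower triangular, has positive diagonal, and depends smoothly on $Y$.
Thus $YY^*=LL^*$, and $(\det L)^2=\det(YY^*)=1$. We substitute
$$
t=Lw,\qquad dt=dw.
$$
The first $p$ rows of $L$ vanish outside the corner $[L]_{pp}$. Hence
$$
[Z]_{pn}[Z]_{pn}^*=[YY^*+tt^*]_{pp}=[L(1+ww^*)L^*]_{pp}
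=[L]_{pp}\,[1+ww^*]_{pp}\,[L]_{pp}^*,
$$
and likewise $[Y]_{p(n-1)}[Y]_{p(n-1)}^*=[L]_{pp}[L]_{pp}^*$. Taking determinants
and using (\ref{eq:rank1}), we obtain
$$
s_{pn}(Z)=s_{p(n-1)}(Y)\,h_p,\qquad\text{where }
h_p:=1+|w_1|^2+\dots+|w_p|^2 .
$$

{\it Step 2.} Put $h_0:=1$ and $u_p:=w_p/\sqrt{h_{p-1}}$. Then
$1+|u_p|^2=h_p/h_{p-1}$, so $h_p=\prod_{j\le p}(1+|u_j|^2)$. This is
(\ref{eq:ratio}). The map $w\mapsto u$ has the smooth inverse
$$
w_p=u_p\prod\nolimits_{j<p}(1+|u_j|^2)^{1/2}.
$$
The real Jacobi matrix of this inverse is triangular, with determinant
$\prod_{j<p\le n-1}(1+|u_j|^2)^{\kappa/2}$. This is (\ref{eq:dt}).
\hfill$\square$

\punct{Proof of Theorem \ref{th:2}.}
Fix $Y$. By the lemma and the equality $s_{(n-1)(n-1)}=1$,
$$
\prod_{p=1}^{n-1}s_{pn}(Z)^{-\lambda_p}\,dt
=\prod_{p=1}^{n-2}s_{p(n-1)}(Y)^{-\lambda_p}\cdot
\prod_{j=1}^{n-1}\frac{du_j}{(1+|u_j|^2)^{\Lambda_j-(n-j-1)\kappa/2}}.
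$$
By hypothesis, each exponent in the last product has real part greater than
$\kappa/2$. Integrating over the $u_j$ by (\ref{eq:euler}) gives the density in
(\ref{eq:image}). \hfill$\square$

\punct{Proof of Theorem \ref{th:1}.}
Apply the lemma to each corner $[Z]_{qq}$, $q=2,\dots,n$. It replaces the column
$z_{1q},\dots,z_{(q-1)q}$ by new variables $u_{1q},\dots,u_{(q-1)q}$, through a
diffeomorphism that depends only on the preceding columns. So the $u_{pq}\in\K$
are global coordinates on $\cZ_n(\K)$, the Jacobi matrix is block triangular,
and (\ref{eq:dt}) gives
\begin{equation}
dZ=\prod_{p<q}(1+|u_{pq}|^2)^{(q-p-1)\kappa/2}\,du_{pq}.
\label{eq:dZ}
\end{equation}
Since $s_{kk}=1$, formula (\ref{eq:ratio}) gives
\begin{equation}
s_{km}(Z)=\prod_{q=k+1}^m\frac{s_{kq}(Z)}{s_{k(q-1)}(Z)}
=\prod_{p,q:\ p\le k<q\le m}(1+|u_{pq}|^2).
\label{eq:s}
\end{equation}
Collecting the powers of each $1+|u_{pq}|^2$, we find
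$$
\prod_{k<m}s_{km}(Z)^{-\lambda_{km}}\,dZ
=\prod_{p<q}\frac{du_{pq}}{(1+|u_{pq}|^2)^{\nu_{pq}}}.
$$
The variables are now separated. By Tonelli's theorem, the integral converges
absolutely if and only if each of the $n(n-1)/2$ factors does, that is, if and
only if all $\Re\nu_{pq}>\kappa/2$. In that case Fubini's theorem and
(\ref{eq:euler}) yield (\ref{eq:main}). \hfill$\square$

\end{document}
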